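\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZENO}{\mathit{ZENO}}
\newcommand{\ALLZENO}{\mathit{ALLZENO}}
\newcommand{\INF}{\mathit{INF}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Intrv}{\mathit{Intrv}}
\newcommand{\mx}{\mathit{max}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\adv}{\mathit{adv}}
\newcommand{\abs}{\mathit{abs}}
\newcommand{\A}{\mathcal A}
\newcommand{\FC}[1]{\mathbf F_{#1}}
\newcommand{\FF}[1]{\mathscr F_{#1}}
\newcommand{\www}{\omega^{\omega^\omega}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
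\newcommand{\problem}[3]{\begin{quote}{\sc #1}\\
{\bf Instance:} #2\\ {\bf Question:} #3\end{quote}}

\begin{document}

\title[Zeno Computations of Dense-Timed Petri Nets]{Zeno Computations of
Dense-Timed Petri Nets: B\"uchi Conditions, Deadlines and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite computations of finite duration in {\em dense-timed Petri
nets}, where every token carries a real-valued age. Abdulla, Mahata and Mayr
proved that the set of markings with such a computation is effectively
constructible. We strengthen their theorem as follows.

(i) {\em Zenoness:} the set remains constructible if the net has transport arcs
and the computation must satisfy a B\"uchi condition. Membership is
$\FC{\www}$-complete.

(ii) {\em Time-bounded zenoness:} whether there is such a computation of
duration at most a given number is Ackermann-complete. This holds even with age
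invariants, which make zenoness undecidable. Time-bounded reachability is
Ackermann-complete as well.

(iii) {\em Arbitrarily fast computations:} whether there are such computations
of arbitrarily small duration is Ackermann-complete.

All lower bounds hold for the original model and without a B\"uchi condition.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
{\em Timed Petri nets} (TPNs), also called timed-arc Petri nets, model systems
that consist of arbitrarily many processes with one clock each \cite{AN01}.
Every token has a real-valued age, and intervals on the arcs restrict the ages of
the tokens that a transition consumes and creates. The number of tokens is
unbounded, and an enabled transition is never forced to fire. We also allow the
following standard extensions (see \cite{BHR08,JJMS11}).
\begin{enumerate}[$\bullet$]
\item {\em Transport arcs} move a token and keep its age. Read arcs are a
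special case.
\item {\em Age invariants} bound the ages of the tokens on a place, and can thus
prevent time from passing.
\item A {\em B\"uchi condition} selects the infinite computations of interest.
\end{enumerate}

Much is known about finite computations. Reachability is undecidable
\cite{VFC99}. Coverability is decidable \cite{AN01}, and Haddad, Schmitz and
Schnoebelen \cite{HSS12} showed that coverability and termination are complete
for the fast-growing class $\FC{\www}$. Abdulla and Mayr \cite{AM13} compute the
infimum of the cost, and in particular of the time, needed to reach a
control-state in nets with read arcs. With age invariants, coverability is
undecidable \cite{JJM09}.

An infinite computation is {\em zeno} if its duration is finite. Answering a
question from \cite{FVM00}, Abdulla, Mahata and Mayr \cite{AMM07} proved that the
set $\ZENO$ of markings with a zeno computation is effectively constructible for
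TPNs without the three extensions. They give no complexity bounds. To our
knowledge this is still the strongest result on the problem. We improve it in
three directions.

\head{Zenoness.}
We construct $\ZENO$ for nets with transport arcs and a B\"uchi condition, and we
show that membership is $\FC{\www}$-complete (Theorem~\ref{thm:main}). Hence one
can decide whether all zeno computations satisfy a given $\omega$-regular
property. For the set of all infinite computations, that question is undecidable
\cite{AN02}. (Zeno words also form a decidable case of universality for one-clock
timed B\"uchi automata \cite{BBBS11}.)

\head{Time-Bounded Zenoness.}
The sets $\ZENO^m$, for which the duration must be at most $m$, are defined in
\cite{AMM07}, but the algorithm there yields only their union. We show that
membership in $\ZENO^m$ is Ackermann-complete (Theorem~\ref{thm:bounded}), so a
deadline lowers the complexity from $\FC{\www}$ to $\FC\omega$. The proof does
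not need the net to be monotonic. It therefore covers age invariants, and it also
decides time-bounded reachability (Corollary~\ref{cor:reach}).

\head{Arbitrarily Fast Computations.}
The existence of infinite computations of arbitrarily small duration was shown
decidable in \cite{AMM07}. We show that it is Ackermann-complete, with or without
the three extensions (Theorem~\ref{thm:allzeno}).

\head{Techniques.}
Our main construction cuts a computation into pieces of duration one and runs all
the pieces in parallel in a counter system with one zero test. Stacking unit
intervals in this way is an idea of Ouaknine, Rabinovich and Worrell
\cite{ORW09}. Here it has to cope with unboundedly many clocks and with an
accumulation point of the firing times.

Two ideas come from \cite{AMM07}: sorting tokens by whether their age is just
below, at, or just above an integer, and changing the ages of recently created
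tokens after the fact. The link between TPNs and one zero test is from
\cite{AM13}. The complexity bounds rest on the results of
\cite{CO21,GCL25,HSS12,Ler21,LS19} that are stated in Section~\ref{sec:defs}. We
do not use the theorem of \cite{AMM07} itself; see Remark~\ref{rem:gap}.

\section{Timed Petri Nets, Regions and Symbolic Computations}\label{sec:defs}

\subsection*{Timed Petri Nets}
Let $\Intrv$ be the set of non-empty open, closed or half-open intervals with
bounds in $\nat\cup\{\infty\}$.

\begin{defi}
A {\em net} is a tuple $N=(Q,P,T,\Inv,\Acc)$. Here $Q$, $P$ and $T$ are finite
sets of control-states, places and transitions, $\Inv$ maps each place to an
interval of $\Intrv$ that contains $0$, and $\Acc\subseteq T$. A transition has a
source and a target control-state, finite lists of {\em input arcs} and
{\em output arcs} from $P\times\Intrv$, and a finite list of {\em transport arcs}
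from $P\times\Intrv\times P$.
\end{defi}

A {\em marking} $M$ is a finite multiset of {\em tokens} $(p,x)$ with
$x\in\Inv(p)$. A {\em configuration} is a pair $(q,M)$ with $q\in Q$. A
{\em timed step} adds the same positive real to all ages. A {\em firing} of a
transition leads from its source to its target control-state and changes the
marking as follows. Distinct tokens are chosen for the input and transport arcs.
An input arc $(p,I)$ removes a token $(p,x)$ with $x\in I$. A transport arc
$(p,I,p')$ turns such a token into $(p',x)$. An output arc $(p,I)$ creates a
token $(p,x)$ with an arbitrary $x\in I$. A step of either kind is allowed only
if its result respects $\Inv$.

A {\em computation} $\pi$ is a finite or infinite sequence of steps, starting at
time $0$. An infinite computation must contain infinitely many firings. It is
{\em accepting} if infinitely many of them belong to $\Acc$. The {\em delay}
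$\Delta(\pi)$ is the total length of the timed steps. For $m\in\nat$, let
$\ZENO^m$ be the set of configurations that have an accepting computation of
delay at most $m$, and let $\ZENO:=\bigcup_m\ZENO^m$. Let $\ALLZENO$ be the set
of configurations that have an accepting computation of delay at most $\epsilon$
for every $\epsilon>0$. In instances of decision problems, ages are rational and
numbers are written in binary.

A net is {\em invariant-free} if $\Inv(p)=[0:\infty)$ for all $p$. It is
{\em plain} if, in addition, $\Acc=T$, there are no transport arcs, and each
transition has at most one input arc and one output arc per place. After
control-states are encoded as places, the plain nets are the TPNs of
\cite{AMM07}. A B\"uchi automaton over $T$ can be built into $Q$ and $\Acc$ by
the usual product construction.

\subsection*{Regions}
Let $\mx$ be the largest integer in the intervals of $N$, and let
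$\top:=2\mx+1$. The {\em class} of an age $x$ is
\[
\cl(x):=\min(\lfloor x\rfloor+\lceil x\rceil,\top).
\]
Whether $x$ lies in an interval of $N$ depends only on $\cl(x)$. The {\em type}
of a token $(p,x)$ is $(p,\cl(x))$. A type $(p,c)$ is {\em legal} if the ages of
class $c$ lie in $\Inv(p)$. To {\em advance} a type means to apply
$\adv(p,c):=(p,\min(c+1,\top))$. If $\adv(a)$ is legal, then so is $a$.

Two configurations are {\em equivalent} if they have the same control-state and
some bijection between their tokens preserves the types and, among the ages up to
$\mx$, the relations $<$ and $=$ between fractional parts. The equivalence
classes are the {\em regions}. As in \cite{AD94}, equivalence is a bisimulation
that preserves the fired transitions but not the delays.

This remains true if we add a {\em deadline token} of age $0$ on a fresh place
$\mathit{dl}$, with its own maximal constant $m$, and give every transition the
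transport arc $(\mathit{dl},[0:m],\mathit{dl})$. Hence $\ZENO^m$ is a union of
regions.

We write $R\preceq R'$ if deleting tokens from a configuration in $R'$ can give a
configuration in $R$. For a set $U$ of configurations, $U{\uparrow}$ consists of
the configurations obtained by adding tokens to members of $U$. A
{\em multi-region upward closure} (MRUC) \cite{AMM07} is a set $U{\uparrow}$
where $U$ is a finite union of regions.

The next lemma lets us start from the empty marking.

\begin{lem}\label{lem:init}
Given $N$ and $(q,M)$, one can add to $N$ a chain of transitions that leads from
a new control-state $q_{\rm in}$ to $q$, with the following properties. From
$(q_{\rm in},\emptyset)$ the chain can produce $(q,M)$ with delay $1$, and it can
only produce configurations equivalent to $(q,M)$. Plain nets remain plain.
\end{lem}
\begin{proof}
List the tokens $(p_1,x_1),\dots,(p_r,x_r)$ of $M$ so that their fractional parts
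satisfy $f_1\ge\dots\ge f_r$. Put $f_0:=1$ and $f_{r+1}:=0$. The chain is
$t_0,\dots,t_{r+1}$.

The transition $t_0$ creates tokens of age $0$ on two fresh places
$\mathit{unit}$ and $\mathit{gap}$. For $i\ge1$, the transition $t_i$ consumes
the token on $\mathit{gap}$, with the interval $[0:0]$ if $f_i=f_{i-1}$ and
$(0:\infty)$ otherwise. For $1\le i\le r$ it creates $(\mathit{gap},0)$ and
$(p_i,\lfloor x_i\rfloor)$. Finally, $t_{r+1}$ also consumes $(\mathit{unit},1)$.

If $t_i$ fires $\tau_i$ time units after $t_0$, then the $i$-th token ends with
age $\lfloor x_i\rfloor+1-\tau_i$. The numbers $1-\tau_i$, for $0\le i\le r+1$,
are ordered exactly like the $f_i$, and $\tau_i=1-f_i$ is a possible choice.
\end{proof}

\subsection*{Symbolic Computations}
We now give names to tokens. A token keeps its name when it is transported. Each
token $u$ of a computation has a {\em birth date} $\beta(u)\in\mathbb R$ such
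that its age at time $\tau$ is $\tau-\beta(u)$.

\begin{defi}
A {\em symbolic computation} operates on a control-state and a finite set of
named tokens, which have legal types instead of ages. It consists of finitely or
infinitely many {\em rounds} $0,1,\dots$. A round is a possibly empty sequence of
firings, and it is finite unless it is the last round. Some of the rounds in
which a token exists are designated as {\em critical} for it. Between rounds $j$
and $j+1$, the type of each surviving token is advanced once for each of these
two rounds that is critical for it.

A {\em timing} consists of instants $0=s_0<s_1<\cdots$, one for each round, and
of birth dates, such that the following holds for every token $u$.
\begin{enumerate}[(T1)]
\item If $u$ first appears in round $j$, with class $c$, then $s_j-\beta(u)$ is a
non-negative number of class $c$.
\item A round $j$ in which $u$ exists is critical for $u$ iff
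$s_j-\beta(u)\in\Z$. If $u$ survives from round $j$ to round $j+1$, then no
integer lies strictly between $s_j-\beta(u)$ and $s_{j+1}-\beta(u)$.
\end{enumerate}
\end{defi}

A computation {\em reaches} time $\tau$ if some finite prefix has delay at least
$\tau$. Its {\em event times} are $0$, the times of its firings, and the times
that it reaches at which some existing token has an integer age.

\begin{lem}\label{lem:symbolic}\
\begin{enumerate}[(a)]
\item Given a symbolic computation with a timing, we obtain a computation by
performing round $j$ at time $s_j$ with the ages $s_j-\beta(u)$.
\item Let $\pi$ be an infinite computation of finite delay. Its event times form
a finite or infinite increasing sequence. Let $s_0<s_1<\cdots$ be any sequence of
times reached by $\pi$ that contains all event times. Then replacing ages by
classes turns $\pi$ into a symbolic computation, and the $s_j$ and the birth
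dates of $\pi$ are a timing of it.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $0\le x<y$ and that no integer lies strictly between $x$ and $y$.
Then $\lfloor y\rfloor+\lceil y\rceil$ exceeds $\lfloor x\rfloor+\lceil x\rceil$
by the number of integers in $\{x,y\}$. So, under (T2), the symbolic update
between two rounds is exactly the change of type caused by the delay. Guards and
invariants depend only on types. This gives (a) by induction on the steps. It
also gives the last claim of (b), where (T2) defines the critical rounds.

For the first claim of (b), note that a finite prefix of $\pi$ contributes
finitely many event times. If $\pi$ reaches time $\Delta(\pi)$, then all smaller
event times come from one finite prefix. Otherwise all event times are smaller
than $\Delta(\pi)$, and those below any $\tau<\Delta(\pi)$ come from one finite
prefix.
\end{proof}

\subsection*{Counter Systems and Complexity Classes}
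We follow \cite{Sch16}. Let $F_0(x)=x+1$ and
$F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, with diagonalization at limit ordinals; for
example, $F_\omega(x)=F_{x+1}(x)$. For $\alpha\ge2$, the class $\FF\alpha$
contains the functions computable in time bounded by a fixed iterate of
$F_\alpha$. Let $\FF{<\alpha}:=\bigcup_{\beta<\alpha}\FF\beta$. The class
$\FC\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some
$p\in\FF{<\alpha}$, and completeness refers to reductions in $\FF{<\alpha}$. The
class $\FC\omega$ is also called {\sc Ackermann}.

A {\em VASS} has finitely many states, and finitely many counters over $\nat$. A
rule changes the state, subtracts a vector of naturals (if this is possible) and
then adds another one. A {\em VASS$_0$} may also have {\em tests}. These are
rules that only change the state and are enabled iff one fixed counter $z$ is
zero. Reachability for VASS$_0$ was proved decidable by Reinhardt \cite{Rei08}.
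We use the following quantitative results.

\begin{thm}\label{thm:vass}\
\begin{enumerate}[(a)]
\item Reachability for VASS is $\FC\omega$-hard {\rm\cite{CO21,Ler21}}. There is
a primitive recursive $p$ such that every positive instance of size $n$ has a
witnessing run of length at most $F_\omega(p(n))$ {\rm\cite{LS19}}.
\item Reachability for VASS$_0$ is in $\FC\omega$. There is $f\in\FF\omega$ such
that every positive instance of size $n$ has a witnessing run of length at most
$f(n)$ {\rm\cite{GCL25}}.
\end{enumerate}
\end{thm}

The length bound in (b) is obtained from the approximation algorithm of
\cite{GCL25}. That algorithm splits a reachability relation $X$ (in which initial
and final values of counters may be fixed) into parts $X_j$. It computes finite
sets $B_j,W_j$ such that $X_j\subseteq B_j+\nat W_j$ and $x+kw\in X_j$, where
$x\in B_j$, $w$ is the sum of $W_j$, and $k$ is any number above an Ackermannian
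function of the sizes of $X_j$, $x$ and $w$. Its running time is Ackermannian. It
suffices to apply this to the set $X$ of lengths of witnessing runs, recorded by
an extra counter.

\begin{thm}[\cite{HSS12}]\label{thm:hss}\
\begin{enumerate}[(a)]
\item Coverability for plain nets, in the form of reachability of a
control-state, is $\FC{\www}$-hard.
\item There is $p\in\FF{<\www}$ with the following property. Let $w_0,w_1,\dots$
be words over $\nat^d$ such that the length and the entries of $w_i$ are at most
$(i+1)n$, and no $w_i$ embeds into a later word in Higman's ordering. Then the
sequence has length at most $F_{\www}(p(n+d))$.
\end{enumerate}
\end{thm}

In (a) it does not matter whether several arcs per place are allowed. They can be
processed one after the other, while an auxiliary token of age $0$ rules out
delays in between.

\section{Arbitrarily Fast Computations}\label{sec:fast}

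\problem{All-Zenoness}{A net $N$ and a configuration $(q,M)$.}
{Is $(q,M)\in\ALLZENO$?}

We begin with this problem because its solution describes all computations of
delay less than $1$, and both later sections build on that description.

\subsection{Translating Nets to VASS$_0$}
Within less than one time unit, the age of a token is an integer at most once. We
record with a {\em sign} whether this moment is in the future ($-$), is now
($0$), or is not to come ($+$). A class $c$ {\em admits} a sign $\sigma$ if
$c=\top$, or $c$ is even and $\sigma=0$, or $c$ is odd and $\sigma\ne0$.

The VASS$_0$ $\A$ has one counter for each {\em color} $(a,\sigma)$, where $a$ is
a legal type and $\sigma$ is a sign. We regard its contents as tokens of that
color. The tested counter $z$ always holds the number of tokens of sign $0$. A
state consists of a control-state of $N$ and one of three stages.
\begin{description}
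\item[Fire] Transitions of $N$ are fired on the types. A transported token keeps
its sign. A created token gets any sign admitted by its class. At any point $\A$
may move to the stage {\em leave}.
\item[Leave] A token $(a,0)$ may become $(\adv(a),+)$, if $\adv(a)$ is legal. A
test of $z$ leads to the stage {\em arrive}.
\item[Arrive] A token $(a,-)$ may become $(\adv(a),0)$, if $\adv(a)$ is legal. At
any point $\A$ may move to the stage {\em fire}.
\end{description}
A run is {\em accepting} if it fires transitions of $\Acc$ infinitely often. Let
$\INF$ be the set of pairs $(q,v)$, where $v$ is a multiset of colors, from which
$\A$ has an accepting run that starts in the stage {\em fire}.

An accepting run of $\A$ is a symbolic computation. Its rounds are the visits to
the stage {\em fire}, and a round is critical for the tokens that have sign $0$
in it. Each token has at most one critical round.

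\subsection{Proof of Correctness}
Let $\pi$ be a computation from $(q,M)$. We obtain the multiset of colors
$\abs_\pi(M)$ by giving each token of $M$ its type and a sign. The sign is $0$ if
its age is an integer. Otherwise it is $-$ if the token attains an integer age
during $\pi$, and $+$ if it does not.

\begin{lem}\label{lem:abstract}
If $\pi$ is an accepting computation from $(q,M)$ with $\Delta(\pi)<1$, then
$(q,\abs_\pi(M))\in\INF$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:symbolic}(b) to the sequence of event times. Since
$\Delta(\pi)<1$, each token has at most one critical round. Give it the sign $-$
before this round, $0$ in it, and $+$ after it. Give it the sign $+$ throughout
if it has no critical round. By (T1) and (T2), the class of a created token
admits its sign. The stages {\em leave} and {\em arrive} can perform the update
between two rounds, so we obtain an accepting run of $\A$.
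\end{proof}

For the converse we have to find birth dates.

\begin{lem}\label{lem:birth}
Fix instants $s_0<s_1<\cdots$ for the rounds of a symbolic computation, and let
$u$ be created in round $j$ with class $c$. Assume that all instants are smaller
than $s_j+1/2$ and that $u$ has at most one critical round. Assume also that $c$
admits $0$ if round $j$ is critical for $u$, and admits $+$ otherwise. Then some
birth date for $u$ satisfies {\rm(T1)} and {\rm(T2)}.
\end{lem}
\begin{proof}
If $u$ has a critical round $k$, then every $\beta(u)\in s_k+\Z$ satisfies (T2).
If it has none, then every $\beta(u)\in s_j-1/4+\Z$ does. In both cases
$s_j-\beta(u)$ is an integer iff round $j$ is critical for $u$. By the assumption
on $c$, the integer part can be chosen so that (T1) holds.
\end{proof}

\begin{lem}\label{lem:realize}
Let $(q,v)\in\INF$ and $0<\epsilon\le1/2$. There are numbers
$\epsilon_u\in(0:\epsilon]$, one for each token $u$ of sign $-$ in $v$, with the
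following property. Let $M$ be a marking that consists of the tokens of $v$, with
their types, such that the age $x$ of each token $u$ satisfies
\[
\lceil x\rceil-x\quad
\begin{cases}
=0&\text{if $u$ has sign $0$,}\\
=\epsilon_u&\text{if $u$ has sign $-$,}\\
\ge\epsilon&\text{if $u$ has sign $+$.}
\end{cases}
\]
Then $(q,M)$ has an accepting computation of delay at most $\epsilon$.
\end{lem}
\begin{proof}
Take an accepting run from $(q,v)$ and put $s_j:=\epsilon(1-2^{-j})$. For an
initial token $u$ of sign $-$, let $\epsilon_u:=s_k$ if $u$ has a critical round
$k$, and $\epsilon_u:=\epsilon$ if it has none. All instants are smaller than
$\epsilon$, so the birth dates given by $M$ satisfy (T1) and (T2).
Lemma~\ref{lem:birth} provides birth dates for the created tokens. Now apply
Lemma~\ref{lem:symbolic}(a).
\end{proof}

\subsection{Finding Infinite Runs}
Repeated reachability of a state is decidable for VASS$_0$ \cite{BFLZ12}. We need
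a variant with bounds. Given a set $\Acc$ of rules and a set $O$ of counters,
call an infinite run {\em good} if it uses rules of $\Acc$ infinitely often and,
from some point on, all counters in $O$ are zero.

\begin{lem}\label{lem:lasso}
Whether a VASS$_0$ has a good run from a given configuration is in $\FC\omega$.
If it has one, then it has one of the form $\rho_1\rho_2^\omega$, where the
length of $\rho_1\rho_2$ is bounded by a function in $\FF\omega$ of the size of
the instance.
\end{lem}
\begin{proof}
A {\em lasso} is a run $\rho_1$ to some $(s,v)$, followed by a run $\rho_2$ to
some $(s,v')$, such that
\begin{enumerate}[$\bullet$]
\item $v\le v'$, and $v$ vanishes on $O$,
\item $\rho_2$ uses a rule of $\Acc$, and no rule that changes a counter in $O$,
and
\item $v(z)=v'(z)$ if $\rho_2$ contains a test.
\end{enumerate}
For a lasso, $\rho_1\rho_2^\omega$ is a good run. Conversely, consider a good
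run. Take a suffix in which $O$ is always zero and which contains either no test
or infinitely many tests. Choose infinitely many positions in it that are
separated by rules of $\Acc$; in the second case choose them at tests. By
Dickson's Lemma, two of these positions form a lasso.

The existence of a lasso reduces to reachability in a VASS$_0$ of polynomial size
that has two copies of each counter and tests only the first copy of $z$. It
simulates $\rho_1$ on both copies and stores $s$. It then simulates $\rho_2$ on
the first copies, checks the second condition, and remembers whether a test was
used. When it is back in $s$, it may enter a final phase. There it can decrement
both copies of a counter outside $O$ together. It can also decrement the first
copy of such a counter alone, unless the counter is $z$ and $\rho_2$ used a test.
The final phase can end with all counters zero iff $\rho_1\rho_2$ is a lasso.
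Both claims now follow from Theorem~\ref{thm:vass}(b).
\end{proof}

\begin{rem}\label{rem:gap}
In \cite[Section~3.4]{AMM07}, infinite runs of a related transfer net are
detected by cycles of non-negative effect in a coverability graph (condition
(Cond2) there). As we read it, this condition is not sufficient. Consider the
transitions
\[
t_1:\{a,y\}\to\{a,x\},\qquad t_2:\{a\}\to\{b\},\qquad t_3:\{b,x\}\to\{b,y,d\},
\]
and a transfer transition $\{b,y\}\to\{a\}$ that moves all tokens from $x$ to
$d$. Start with one token on $a$ and any number of tokens on $y$. Every run is
finite, since the sum $x+y$ never grows, each transfer lowers it, and no infinite
run avoids transfers. But in the coverability graph for $y=\omega$, the
transition $t_1$ sets $x$ to $\omega$. So $t_1t_2t_3t_3$ followed by the transfer
labels a cycle, and its effect is non-negative. The decidability results of
\cite{AMM07} on zenoness remain true, as they follow from
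Theorems~\ref{thm:allzeno} and~\ref{thm:main}.
\end{rem}

\subsection{The Lower Bound}
We combine weak computation of the Ackermann function \cite{MM81} with an
argument known from lossy counter machines \cite{May03}: a computation with a
finite budget can suffer only finitely many losses.

\begin{lem}\label{lem:ackhard}
There is a primitive recursive map from instances of VASS reachability to plain
nets with a configuration $C$, such that $C\in\ALLZENO$ for positive instances
and $C$ has no infinite computation for negative ones.
\end{lem}
\begin{proof}
We may assume that the instance asks for a run of a VASS $V$ from $(s,\vec0)$ to
$(s',\vec0)$, and that each rule changes one counter by $\pm1$. By
Theorem~\ref{thm:vass}(a) we can compute primitive recursively a number $k$ such
that a shortest such run, if there is one, has length at most $F_{k+1}(k)/2$. In
the net below, all tokens are created with age $0$. Input arcs have the interval
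$[0:\infty)$ unless we say otherwise.

\head{Construction:}
Initially there are $k$ tokens on a budget place $b$. The net first executes the
program $G_{k+1}$, where $G_0$ is $b{+}{+}$ and $G_{i+1}$ is
\[
\mathbf{loop}\,\{b{-}{-};\,y_i{+}{+};\,y_i'{+}{+}\};\quad y_i{+}{+};\quad
\mathbf{loop}\,\{y_i'{-}{-};\,b{+}{+}\};\quad
\mathbf{loop}\,\{y_i{-}{-};\,G_i\}.
\]
Each loop may be left after any number of iterations. By induction, $G_i$ has no
infinite execution, and it can change $b$ from $x$ to $F_i(x)$ with its auxiliary
places empty before and after.

Then the net repeats the following {\em pass}. It simulates $V$ from $s$, with
one place for each counter. For each simulated rule, it first moves a token from
$b$ to a place $e$. For an increment it then moves a token from $b$ to the
counter place. For a decrement it moves a token {\em of age $0$} from the counter
place to $b$. (To move a token means here to consume it and create a new one.) In
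state $s'$ the simulation may stop. The net then moves any number of tokens from
$e$ to $b$, creates a token on a fresh place, and consumes this token with the
interval $(0:\infty)$. This ends the pass.

\head{Correctness:}
For a positive instance, compute the budget $F_{k+1}(k)$ in zero time. In every
pass, simulate a shortest witness in zero time and restore the whole budget. Let
the wait at the end of the $i$-th pass be $\epsilon2^{-i}$. This shows that
$C\in\ALLZENO$.

Conversely, consider an infinite computation. Every pass is finite, since each
simulated rule lowers the total number of tokens on $b$ and the counter places.
So there are infinitely many passes. Call a token {\em usable} if it lies on $b$
or $e$, or if it has age $0$ and lies on a counter place. During the passes the
number of usable tokens never grows, so it is eventually constant.

Take a pass, other than the first, that begins after this point. It follows a
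positive delay, so initially the counter places hold no usable token. No usable
token is lost, so the numbers of usable tokens on the counter places follow a run
of $V$. These numbers are zero when the simulation stops, because otherwise the
final wait would cause a loss. Hence the instance is positive.
\end{proof}

\begin{thm}\label{thm:allzeno}
All-Zenoness is $\FC\omega$-complete. The lower bound holds for plain nets.
\end{thm}
\begin{proof}
Obtain $v$ from $M$ by giving the sign $0$ to tokens of integer age and the sign
$+$ to all others. Then $v=\abs_\pi(M)$ whenever $\Delta(\pi)$ is small enough.
By Lemmas~\ref{lem:abstract} and~\ref{lem:realize}, we have $(q,M)\in\ALLZENO$
iff $(q,v)\in\INF$. This is decided by Lemma~\ref{lem:lasso} with $O=\emptyset$.
The lower bound is Lemma~\ref{lem:ackhard}.
\end{proof}

\section{Time-Bounded Zenoness}\label{sec:bounded}

\problem{Time-Bounded Zenoness}{A net $N$, a configuration $(q,M)$ and
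$m\in\nat$.}{Is $(q,M)\in\ZENO^m$?}

Fix a net $N$, a control-state $q_{\rm in}$ and a number $n\ge1$. We construct a
VASS$_0$ $\A_n$ that detects the accepting computations from
$(q_{\rm in},\emptyset)$ of delay at most $n$.

\head{Intuition:}
Over several time units the order of the fractional parts matters, because tokens
reach integer ages in the same order in every unit. Counters cannot store this
order. We therefore simulate the {\em layers} $[i:i+1)$, for $0\le i\le n$, side
by side, in one sweep through the fractional parts of time. A token then has its
integer ages in all layers at the same moment of the sweep, and no order has to
be stored.

The configuration at the start of each layer is guessed, and is later compared
with the configuration at the end of the previous layer. An initial delay moves
the accumulation point of the firings to the end of the last layer. The other
layers are then finished after finitely many steps of the sweep, and the
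comparison can be made at that point.

\subsection{Construction of $\A_n$}
Let $\Lambda$ consist of the legal types and of two symbols $\mathit{unborn}$ and
$\mathit{dead}$, which $\adv$ leaves unchanged. There are two kinds of tokens.
\begin{enumerate}[$\bullet$]
\item An {\em old} token stands for a token created before layer $n$. Its color
is $(\vec g,\vec a,\sigma)$, where $\vec g,\vec a\in\Lambda^{\{0,\dots,n\}}$,
$g_0=\mathit{unborn}$, and $\sigma$ is a sign. Here $g_i$ is its guessed status
just before layer $i$, and $a_i$ is its current status in layer $i$.
\item A {\em young} token has a color of $\A$ and belongs to layer $n$ only.
\end{enumerate}
There is one counter for each color, and $z$ counts all tokens of sign $0$. The
state stores vectors $\vec h,\vec q\in Q^{\{0,\dots,n\}}$ of guessed and current
control-states, where $h_0=q_{\rm in}$. The system starts without tokens and goes
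through four phases.

\begin{enumerate}[(1)]
\item {\em Guess.} Choose $\vec h$ and put $\vec q:=\vec h$. Create any number of
old tokens with colors of the form $(\vec g,\vec g,-)$. Enter the next phase in
the stage {\em arrive}.

\item {\em Sweep.} The stages are those of $\A$. When an old token changes its
sign, all components of $\vec a$ are advanced, and they must stay in $\Lambda$.

In the stage {\em fire}, a rule picks a layer $i$ and fires a transition on
$q_i$, on the components $a_i$ of old tokens and, if $i=n$, on young tokens. An
input arc applied to an old token sets $a_i:=\mathit{dead}$, and a transport arc
changes the place in $a_i$. If $i<n$, an output arc picks an old token with
$a_i=\mathit{unborn}$. It sets $a_i$ to a legal type that the arc allows and
whose class admits the sign of this token. If $i=n$, an output arc creates a
young token as in $\A$.

\item {\em Glue.} This phase can be entered from the stage {\em fire} if
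$q_i=h_{i+1}$ for all $i<n$. An old token $(\vec g,\vec a,\sigma)$ can be removed
if
\begin{align*}
&\sigma=+\ \text{ and }\ g_{i+1}=a_i\text{ for all }i<n,\qquad\text{or}\\
&\sigma=0\ \text{ and }\ g_{i+1}=\adv(a_i)\text{ for all }i<n.
\end{align*}
If $a_n$ is a type, the removed token is replaced by a token of color
$(a_n,\sigma)$.

\item {\em Tail.} The system continues as $\A$, in control-state $q_n$ and stage
{\em fire}.
\end{enumerate}
The accepting rules are those of phase (4) that fire a transition of $\Acc$. Let
$O$ be the set of counters for old colors. Phase (4) does not touch $O$, so a
good run has to remove all old tokens in phase (3).

\subsection{Proof of Correctness}

\begin{lem}\label{lem:sound}
If $\A_n$ has a good run, then $N$ has an accepting computation from
$(q_{\rm in},\emptyset)$.
\end{lem}
\begin{proof}
Number the visits to the stage {\em fire} by $0,1,\dots$. Phase (3) interrupts
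some visit $J$, which we regard as being resumed in phase (4). An old token keeps
its name when it is replaced, and we still call it old. Every old token $u$
starts with the sign $-$ and has another sign in phase (3). So it has the sign
$0$ in exactly one visit $j(u)\le J$.

Let round $(i,j)$ consist of the firings in layer $i$ during visit $j$. Here
$j\le J$ if $i<n$, and the firings of phase (4) count towards layer $n$. Order
the rounds lexicographically. The critical rounds of an old token $u$ are those
rounds $(i,j(u))$ in which it exists. Round $(n,j)$ is critical for a young token
if it has sign $0$ in visit $j$.

We claim that this is a symbolic computation from $(q_{\rm in},\emptyset)$. The
update from round $(i,j)$ to round $(i,j+1)$ is correct by the definition of the
stages. Consider the passage from $(i,J)$ to $(i+1,0)$. The control-states agree,
because $q_i=h_{i+1}$. By phase (3), $g_{i+1}$ is the status of $u$ at the end of
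round $(i,J)$, advanced once if $j(u)=J$. By the first stage {\em arrive}, its
status at the start of round $(i+1,0)$ is $g_{i+1}$, advanced once if $j(u)=0$.
This is the required update. Along the rounds, the status of $u$ starts as
$\mathit{unborn}$, never returns to it, and never leaves $\mathit{dead}$. So $u$
is created at most once and consumed at most once. This proves the claim.

Put $\varphi_j:=(1-2^{-j})/2$, and give round $(i,j)$ the instant $i+\varphi_j$.
For an old token $u$, every $\beta(u)\in\varphi_{j(u)}+\Z$ satisfies (T2), since
the points of $\varphi_{j(u)}+\Z$ in $[0:n+1)$ are exactly the instants of the
rounds $(i,j(u))$. The class with which $u$ is created admits its sign at that
moment, so one of these birth dates satisfies (T1). Young tokens get their birth
dates from Lemma~\ref{lem:birth}. Now Lemma~\ref{lem:symbolic}(a) yields a
computation, and it is accepting.
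\end{proof}

\begin{lem}\label{lem:complete}
If $N$ has an accepting computation $\pi$ from $(q_{\rm in},\emptyset)$ with
$\Delta(\pi)\le n$, then $\A_n$ has a good run.
\end{lem}
\begin{proof}
Since the initial marking is empty, we can shift $\pi$ by prefixing a timed step.
Let $D:=\Delta(\pi)$. There are two cases.
\begin{enumerate}[(1)]
\item If $\pi$ does not reach time $D$, we shift it by $n+1-D$.
\item Otherwise there are only finitely many firings before time $D$. Let $E$
consist of their times and of the birth dates of the tokens they create. Choose
$\epsilon\in(0:1)$ such that $(D:D+\epsilon)$ is disjoint from $E+\Z$. We shift
$\pi$ by $n+1-D-\epsilon$. Afterwards $\pi$ reaches time $n+1-\epsilon$, and all
shifted elements of $E$ have fractional part at most $1-\epsilon$.
\end{enumerate}
From now on $\pi$ denotes the shifted computation. Call a token old if it is
created before time $n$, and young otherwise. Let $\Phi_0$ consist of $0$, the
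fractional parts of the firing times before $n$, and the fractional parts of the
birth dates of old tokens. In both cases $\Phi_0$ is finite, and $\pi$ reaches
$n+\varphi$ for every $\varphi\in\Phi_0$.

Let $\Phi$ be the union of $\Phi_0$ and the set of fractional parts of the event
times in $[n:n+1)$. By Lemma~\ref{lem:symbolic}(b) these event times form an
increasing sequence, which tends to $n+1$ in case (1) and is finite in case (2).
So $\Phi$ can be listed as $0=\varphi_0<\varphi_1<\cdots$. Choose $J$ with
$\Phi_0\subseteq\{\varphi_0,\dots,\varphi_J\}$. The times $i+\varphi_j$, where
$i<n$ and $j\le J$, or $i=n$, are reached by $\pi$ and include all event times.
Thus Lemma~\ref{lem:symbolic}(b) gives a symbolic computation with rounds
$(i,j)$. For an old token $u$, define $j(u)\le J$ by
$\beta(u)\in\varphi_{j(u)}+\Z$. A round $(i,j)$ in which $u$ exists is critical
for $u$ iff $j=j(u)$. A young token has at most one critical round.

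We now describe a run of $\A_n$. It guesses for $h_i$ the control-state at the
start of round $(i,0)$. It creates one token for each old token $u$ of $\pi$. The
guess $g_{i+1}$ is the status of $u$ at the end of round $(i,J)$, advanced once
if $j(u)=J$. This guess lies in $\Lambda$, because the status of $u$ at the start
of round $(i+1,0)$ is $g_{i+1}$ or $\adv(g_{i+1})$.

In visit $j$, an old token $u$ has the sign $-$, $0$ or $+$ according to whether
$j<j(u)$, $j=j(u)$ or $j>j(u)$. Young tokens get their signs as in the proof of
Lemma~\ref{lem:abstract}. With these signs the stages {\em leave} and
{\em arrive} perform the correct update in every layer, and the class of each
created token admits its sign.

In a visit $j<J$, the run performs the rounds $(0,j),\dots,(n,j)$. In visit $J$
it performs $(0,J),\dots,(n-1,J)$ and enters phase (3). By the choice of the
guesses, it can remove all old tokens there. In phase (4) it performs round
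$(n,J)$ and all later rounds. This run is good.
\end{proof}

\subsection{Deciding Time-Bounded Problems}

\begin{thm}\label{thm:bounded}
Time-Bounded Zenoness is $\FC\omega$-complete. The lower bound holds for plain
nets and every fixed $m\ge1$.
\end{thm}
\begin{proof}
Add a deadline token for $m$, as in Section~\ref{sec:defs}, and then apply
Lemma~\ref{lem:init}. If $(q,M)\in\ZENO^m$, then the new net has an accepting
computation from $(q_{\rm in},\emptyset)$ of delay at most $m+1$. Conversely,
suppose that it has any accepting computation from there. Then some configuration
equivalent to $(q,M)$ is in $\ZENO^m$, and hence so is $(q,M)$.

By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, we have $(q,M)\in\ZENO^m$ iff
the system $\A_{m+1}$ of the new net has a good run. This system can be built in
elementary time, so Lemma~\ref{lem:lasso} gives the upper bound. The lower bound
is Lemma~\ref{lem:ackhard}.
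\end{proof}

Invariants let us test for the empty marking, which gives the following result.

\begin{cor}\label{cor:reach}
Given a net, a configuration $(q,M)$, a control-state $q'$ and $m\in\nat$, it is
$\FC\omega$-complete to decide whether $(q',\emptyset)$ is reachable from $(q,M)$
with delay at most $m$.
\end{cor}
\begin{proof}
VASS reachability is a special case. For the upper bound, intersect all output
intervals with $[0:\mx+1]$. This is harmless, because ages above $\mx$ cannot be
distinguished. We can now compute an integer $L$ that bounds all ages in
computations of delay at most $m$. Intersect all invariants with $[0:L]$.

Add a token of age $0$ on a fresh place. From $q'$, a new transition consumes it
with the interval $[0:m]$ and creates a token of age $0$ on a second fresh place.
The next transition consumes that token at age $L+1$. It leads to a control-state
with a loop, which is the only accepting transition. The fresh places have no
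invariants. The wait of $L+1$ time units is possible iff all original places are
empty. So the answer is positive iff the new initial configuration is in
$\ZENO^{m+L+1}$.
\end{proof}

\section{Zenoness}\label{sec:zeno}

\problem{Zenoness}{An invariant-free net $N$ and a configuration $(q,M)$.}
{Is $(q,M)\in\ZENO$?}

In an invariant-free net, additional tokens never disable a step, so $\ZENO$ is
upward closed. We construct it in three steps.
\begin{description}
\item[Step 1] We bound the size of the minimal elements of $\INF$ by a number $K$.
\item[Step 2] We show that every configuration in $\ZENO$ can cover a
configuration of $\ZENO^1$ that has at most $K$ tokens.
\item[Step 3] We find these configurations by Theorem~\ref{thm:bounded} and
search backwards from them.
\end{description}

\subsection{Step 1: Bounding the Minimal Elements of $\INF$}
The following is a quantitative form of an argument of Valk and Jantzen
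\cite{VJ85}.

\begin{lem}\label{lem:small}
There is a function in $\FF{\omega+1}$ that maps $|N|$ to a number $K$ with the
following property. For every $(q,v)\in\INF$ there is a multiset $w\le v$ with at
most $K$ tokens such that $(q,w)\in\INF$.
\end{lem}
\begin{proof}
Let $d$ be the number of colors of $\A$; it is at most exponential in $|N|$. For
$k\ge|N|$, let $I_k$ be the set of colors that occur at most $k$ times in $v$.
Consider the VASS$_0$ that first creates, one at a time, the tokens of $v$ with
colors in $I_k$ and any number of tokens with other colors, and then behaves like
$\A$ from $q$. Its size is elementary in $k$, and it has an accepting run. By
Lemma~\ref{lem:lasso} it has one whose first part creates at most $f(k)$ tokens.
Here $f\in\FF\omega$ is a fixed function, which we take to be increasing with
$f(k)\ge k$. So there is $(q,w_k)\in\INF$ such that $w_k$ agrees with $v$ on
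$I_k$ and has at most $f(k)$ tokens.

Put $k_j:=f^j(|N|)$. The sets $I_{k_j}$ increase with $j$, so
$I_{k_j}=I_{k_{j+1}}$ for some $j\le d$. Every color outside $I_{k_j}$ then
occurs more than $f(k_j)$ times in $v$. Hence $w:=w_{k_j}$ satisfies $w\le v$,
and it has at most $f^{d+1}(|N|)$ tokens. This number is bounded by a function of
$|N|$ in $\FF{\omega+1}$.
\end{proof}

\subsection{Step 2: Characterizing $\ZENO$}
Let $U$ be the set of configurations in $\ZENO^1$ that have at most $K$ tokens.
It is a finite union of regions. We write $\Pre^*(X)$ for the set of
configurations from which $X$ is reachable.

\begin{lem}\label{lem:core}
If $N$ is invariant-free, then $\ZENO=\Pre^*(U{\uparrow})$.
\end{lem}
\begin{proof}
The inclusion $\supseteq$ holds because $\ZENO$ is upward closed and closed under
predecessors. For the other inclusion, let $\pi$ be an accepting computation with
finite delay $D$.

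Call a token {\em early} if it is initial or is created at a time at most
$D-1/2$. There are finitely many early tokens, and each of them has an integer
age at finitely many times of $\pi$. So we can split $\pi$ into a finite prefix
of some delay $\tau>D-1/2$ and a suffix $\pi'$, such that no early token has an
integer age at a time of $\pi$ later than $\tau$. Let $(q,M)$ be the
configuration at the split.

By Lemma~\ref{lem:abstract} we have $(q,\abs_{\pi'}(M))\in\INF$. Choose
$w\le\abs_{\pi'}(M)$ by Lemma~\ref{lem:small}, and identify the tokens of $w$
with corresponding tokens of $M$. Choose $\epsilon\in(0:1/2]$ such that
$\lceil x\rceil-x\ge\epsilon$ for every non-integer age $x$ in $M$. Let the
numbers $\epsilon_u$ be given by Lemma~\ref{lem:realize} for $(q,w)$ and
$\epsilon$. The tokens of $w$ with sign $0$ or $+$ already have ages as required
in that lemma. We now correct the ages of the others.

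Let $u$ be a token of $w$ with sign $-$. It has an integer age $k_u+1$ at some
time in $(\tau:D]$. Thus it is not early, and it was created at a time
$\tau_u\in(D-1/2:\tau]$. Its age therefore lies in $(k_u:k_u+1)$ throughout
$[\tau_u:\tau]$. We modify the prefix by creating $u$ with the age
\[
k_u+1-\epsilon_u-(\tau-\tau_u).
\]
Since $0<\epsilon_u\le1/2$ and $\tau-\tau_u<1/2$, the age of $u$ again lies in
$(k_u:k_u+1)$ throughout $[\tau_u:\tau]$. No type has changed, so the modified
prefix is a computation. At its end, $u$ has age $k_u+1-\epsilon_u$.

After this has been done for all such $u$, the tokens of $w$ form a marking $M'$
to which Lemma~\ref{lem:realize} applies. Hence $(q,M')\in U$, and the modified
prefix ends in $U{\uparrow}$.
\end{proof}

\subsection{Step 3: Constructing $\ZENO$}

\begin{lem}\label{lem:construct}
For invariant-free nets, $\Pre^*(U{\uparrow})$ can be constructed as a MRUC in
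time $F_{\www}(p(|N|))$, for some fixed $p\in\FF{<\www}$.
\end{lem}
\begin{proof}
The number of regions with at most $K$ tokens is elementary in $K+|N|$. We apply
Theorem~\ref{thm:bounded} to one rational representative of each. This computes
$U$ in time bounded by a function of $|N|$ in $\FF{\omega+1}$.

The rest is the usual backward search (cf.\ \cite{AN01,HSS12}). Let $X_i$ be the
set of configurations that reach $U{\uparrow}$ in at most $i$ steps. It is an
upward closed union of regions. Suppose that a step leads from a configuration
$C$ to a configuration above some region $R$. This remains so if we delete from
$C$ all tokens that are neither used by the step nor needed to cover $R$. By
induction, the minimal regions of $X_i$ have at most $K+i|N|$ tokens. They can be
found by enumeration, in time elementary in $K+i+|N|$. If $X_i=X_{i+1}$, then
$X_i=\Pre^*(U{\uparrow})$.

As long as $X_i\ne X_{i-1}$, choose a minimal region $R_i$ of $X_i$ that is not
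contained in $X_{i-1}$. Then $R_i\not\preceq R_j$ for $i<j$. We encode a region
as a word of vectors. The first letter records, in coordinates reserved for it,
the control-state and the numbers of tokens of each type whose class is even or
$\top$. Each further letter counts the types of the remaining tokens with one
fractional part, in increasing order of the fractional parts. Under this
encoding, $\preceq$ is Higman's ordering, and the dimension is at most
exponential in $|N|$. So Theorem~\ref{thm:hss}(b) bounds the number of iterations
by $F_{\www}(p'(|N|))$ with $p'\in\FF{<\www}$. The elementary overhead can be
absorbed into $p$ \cite{Sch16}.
\end{proof}

\subsection{The Complexity of Zenoness}

\begin{thm}\label{thm:main}
For invariant-free nets, which may have transport arcs and a B\"uchi condition,
the set $\ZENO$ is effectively constructible as a MRUC, and Zenoness is
$\FC{\www}$-complete. The lower bound holds for plain nets. For nets with
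invariants, membership in $\ZENO$ is undecidable.
\end{thm}
\begin{proof}
Constructibility and the upper bound follow from Lemmas~\ref{lem:core}
and~\ref{lem:construct}.

For the lower bound we reduce from the reachability of a control-state $q_f$. By
Lemma~\ref{lem:init} we may start from $(q_{\rm in},\emptyset)$. Add a place $b$,
and let every transition consume a token of arbitrary age from $b$. Add a new
initial control-state with a cycle of two transitions. The first creates a token
of age $0$ on a fresh place. The second consumes it at age $1$ and puts a token
on $b$. From the new initial control-state the net may also move to
$q_{\rm in}$. Finally, add a loop without arcs at $q_f$. All transitions are
accepting.

A computation that stays in the initial cycle forever has infinite delay. Every
other infinite computation has only finitely many tokens on $b$ at its disposal,
so it must use the loop at $q_f$. Conversely, if $q_f$ is reachable in the given
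net, then we can produce enough tokens on $b$, go to $q_f$, and loop there in
zero time. Thus the new initial configuration is in $\ZENO$ iff $q_f$ is
reachable. For plain nets, this gives hardness by Theorem~\ref{thm:hss}(a). With
invariants, reachability of a control-state is undecidable \cite{JJM09}.
\end{proof}

Together, Theorems~\ref{thm:bounded} and~\ref{thm:main} tell us how early a zeno
computation can converge.

\begin{cor}
For an invariant-free net and a configuration with rational ages, the infimum of
the delays of the accepting computations is computable.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} decides whether the infimum is finite; assume that it is.
By scaling, we may assume that all initial ages are integers. Let $\gamma$ be an
increasing bijection of $\mathbb R$ with $\gamma(0)=0$ and
$\gamma(x+1)=\gamma(x)+1$. Applying $\gamma$ to all firing times and birth dates
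preserves all classes and the initial marking, and it turns a delay $D$ into
$\gamma(D)$. So if one number in $(k:k+1)$ is the delay of an accepting
computation, then all of them are. The infimum is therefore an integer. It is the
least $k$ for which some accepting computation has delay at most $k+1/2$. After
doubling all constants and ages, Theorem~\ref{thm:bounded} decides this condition
for each $k$.
\end{proof}

\section{Summary and Conclusions}

The table lists the complexity of the membership problems. The last two columns
allow a B\"uchi condition.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}\hline
Set & Plain nets & Transport arcs & Transport arcs, invariants\\ \hline\hline
$\ALLZENO$ (Thm.~\ref{thm:allzeno}) & $\FC\omega$-complete &
$\FC\omega$-complete & $\FC\omega$-complete\\ \hline
$\ZENO^m$, $m\ge1$ (Thm.~\ref{thm:bounded}) & $\FC\omega$-complete &
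$\FC\omega$-complete & $\FC\omega$-complete\\ \hline
$\ZENO$ (Thm.~\ref{thm:main}) & $\FC{\www}$-complete & $\FC{\www}$-complete &
undecidable\\ \hline
\end{tabular}
\end{center}

\medskip
Over a bounded time horizon, a timed Petri net can be analyzed as a counter
system with one zero test, even if it fires infinitely often. The much higher
complexity of zenoness comes from the unbounded time that may pass before the
firings start to accumulate.

Our constructions use the fact that a transition never copies an age and never
compares two ages with each other. They also use the fact that each token has a
single clock, so that one sign describes it in all layers. We have not determined
which of the results survive when these restrictions are relaxed.

\begin{thebibliography}{JJMS11}

\bibitem[AD94]{AD94}
R.~Alur and D.~L. Dill. A theory of timed automata.
{\em Theoretical Computer Science}, 126(2), 1994.

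\bibitem[AM13]{AM13}
P.~A. Abdulla and R.~Mayr. Priced timed Petri nets.
{\em Logical Methods in Computer Science}, 9(4:10), 2013.

\bibitem[AMM07]{AMM07}
P.~A. Abdulla, P.~Mahata, and R.~Mayr. Dense-timed Petri nets: checking zenoness,
token liveness and boundedness. {\em Logical Methods in Computer Science},
3(1:1), 2007.

\bibitem[AN01]{AN01}
P.~A. Abdulla and A.~Nyl\'en. Timed Petri nets and BQOs. In {\em Proc.\ ICATPN},
2001.

\bibitem[AN02]{AN02}
P.~A. Abdulla and A.~Nyl\'en. Undecidability of LTL for timed Petri nets. In
{\em Proc.\ INFINITY}, 2002.

\bibitem[BBBS11]{BBBS11}
N.~Bertrand, P.~Bouyer, T.~Brihaye, and A.~Stainer. Emptiness and universality
problems in timed automata with positive frequency. In {\em Proc.\ ICALP}, 2011.
Full version: arXiv:1309.2842.

\bibitem[BFLZ12]{BFLZ12}
R.~Bonnet, A.~Finkel, J.~Leroux, and M.~Zeitoun. Model checking vector addition
systems with one zero-test. {\em Logical Methods in Computer Science}, 8(2), 2012.

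\bibitem[BHR08]{BHR08}
P.~Bouyer, S.~Haddad, and P.-A. Reynier. Timed Petri nets and timed automata: on
the discriminating power of Zeno sequences. {\em Information and Computation},
206(1), 2008.

\bibitem[CO21]{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is
Ackermann-complete. In {\em Proc.\ FOCS}, 2021.

\bibitem[FVM00]{FVM00}
D.~de Frutos Escrig, V.~Valero Ruiz, and O.~Marroqu\'{\i}n Alonso. Decidability
of properties of timed-arc Petri nets. In {\em Proc.\ ICATPN}, 2000.

\bibitem[GCL25]{GCL25}
R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems
in vector addition systems with nested zero tests. In {\em Proc.\ LICS}, 2025.
arXiv:2502.07660.

\bibitem[HSS12]{HSS12}
S.~Haddad, S.~Schmitz, and Ph.~Schnoebelen. The ordinal-recursive complexity of
timed-arc Petri nets, data nets, and other enriched nets. In {\em Proc.\ LICS},
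2012.

\bibitem[JJM09]{JJM09}
L.~Jacobsen, M.~Jacobsen, and M.~H. M{\o}ller. Undecidability of coverability and
boundedness for timed-arc Petri nets with invariants. In {\em Proc.\ MEMICS},
2009.

\bibitem[JJMS11]{JJMS11}
L.~Jacobsen, M.~Jacobsen, M.~H. M{\o}ller, and J.~Srba. Verification of timed-arc
Petri nets. In {\em Proc.\ SOFSEM}, 2011.

\bibitem[Ler21]{Ler21}
J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In
{\em Proc.\ FOCS}, 2021.

\bibitem[LS19]{LS19}
J.~Leroux and S.~Schmitz. Reachability in vector addition systems is
primitive-recursive in fixed dimension. In {\em Proc.\ LICS}, 2019.

\bibitem[May03]{May03}
R.~Mayr. Undecidable problems in unreliable computations.
{\em Theoretical Computer Science}, 297, 2003.

\bibitem[MM81]{MM81}
E.~W. Mayr and A.~R. Meyer. The complexity of the finite containment problem for
Petri nets. {\em Journal of the ACM}, 28(3), 1981.

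\bibitem[ORW09]{ORW09}
J.~Ouaknine, A.~Rabinovich, and J.~Worrell. Time-bounded verification. In
{\em Proc.\ CONCUR}, 2009.

\bibitem[Rei08]{Rei08}
K.~Reinhardt. Reachability in Petri nets with inhibitor arcs. In
{\em Proc.\ Workshop on Reachability Problems}, 2008.

\bibitem[Sch16]{Sch16}
S.~Schmitz. Complexity hierarchies beyond elementary.
{\em ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem[VFC99]{VFC99}
V.~Valero Ruiz, D.~de Frutos Escrig, and F.~Cuartero G\'omez. On non-decidability
of reachability for timed-arc Petri nets. In {\em Proc.\ PNPM}, 1999.

\bibitem[VJ85]{VJ85}
R.~Valk and M.~Jantzen. The residue of vector sets with applications to
decidability problems in Petri nets. {\em Acta Informatica}, 21, 1985.

\end{thebibliography}
\end{document}
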